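\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sW}{\mathrm{W}}
\newcommand{\sL}{\mathrm{L}}
\newcommand{\sD}{\mathrm{D}}
\newcommand{\fr}[1]{[\mathrm{#1}]}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\textbf}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title[The percolation game has no draws]{A short proof that the
percolation game on the square lattice has no draws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two players alternately move a token one step north or east on $\Z^2$.
Independently, each site is a \emph{trap} with probability $p$, a
\emph{target} with probability $q$, and otherwise \emph{open}. Moving to a
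trap loses, and moving to a target wins. Holroyd, Marcovici and Martin proved
that if $p+q>0$ then almost surely one of the players can force a win, and
that an associated probabilistic cellular automaton is ergodic.

We give a short proof of this theorem, which needs neither their weight
function nor the random walks of later proofs. Three local observations show
that the density $d$ of drawn sites satisfies $d\leq(1-(p+q)^2)\,d$. The main
one comes from turning a single trap into an open site. The argument also
gives an explicit exponential rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

We give a new proof that the percolation game on $\Z^2$ has no draws, and
hence that the corresponding probabilistic cellular automaton is ergodic. The
proof treats all parameter values at once, and uses only independence and the
symmetries of the lattice.

\subsection{The game and the automaton}\label{sec:intro}

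Fix $p,q\geq0$ with $p+q\leq1$, and put $r=1-p-q$. Give the sites of $\Z^2$
independent \df{types}: \df{trap}, \df{target} or \df{open}, with respective
probabilities $p$, $q$ and $r$. The \df{children} of a site $x$ are $x+(0,1)$
and $x+(1,0)$. In the \df{percolation game}, two players who can see all the
types take turns to move a token, initially at the origin, from its present
site to one of the children of that site. Play stops at the first move to a
site that is not open. The player making that move wins if the site is a
target, and loses if it is a trap. The game is a \df{draw} if neither player
can force a win.

Associated with the game is a probabilistic cellular automaton (PCA)
$A_{p,q}$ on $\{0,1\}^\Z$. In one step from a configuration $\sigma$, the
cells take new values independently, and the new value of cell $i$ is $1$
with probability
\[
\begin{cases}
1-p&\text{if }\sigma(i-1)=\sigma(i)=0,\\
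q&\text{otherwise.}
\end{cases}
\]
Write $A_{p,q}^n\nu$ for the distribution after $n$ steps when the initial
distribution is $\nu$. The PCA is \df{ergodic} if it has a unique stationary
distribution $\pi$, and $A_{p,q}^n\nu$ converges weakly to $\pi$ for every
$\nu$.

Our aim is to prove the following result of Holroyd, Marcovici and Martin
\cite[Theorem 1]{HMM}.

\begin{thm}\label{thm:main}
Whenever $p+q>0$, the percolation game on $\Z^2$ is almost surely not a draw,
and $A_{p,q}$ is ergodic.
\end{thm}

Here is the argument in outline. Label each site $\sW$, $\sL$ or $\sD$
according to whether the player about to move from it wins, loses or draws.
Let $\fr{D}$, $\fr{DW}$ and so on be the frequencies with which these words
appear along a northwest--southeast diagonal. We show that
\[
\fr{D}=r\bigl(\fr{D}+\fr{DW}-\fr{DL}\bigr)
\qquad\text{and}\qquad
\fr{DW}-\fr{DL}\leq(p+q)\fr{D}.
\]
Together these give $\fr{D}\leq(1-(p+q)^2)\fr{D}$, so $\fr{D}=0$.

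Applied to games of bounded length, the same estimates give a rate.

\begin{thm}\label{thm:rate}
Let $p+q>0$ and $\rho=\bigl(1+(p+q)^2/3\bigr)^{-1}$. The probability that
neither player can force a win within $n$ moves is at most $2\rho^n$. For
every $\nu$, the marginals of $A_{p,q}^n\nu$ and $\pi$ on any $k$ cells are
within total variation distance $k\rho^n$.
\end{thm}

\subsection{Further background}

The PCA $A_{p,q}$ also arises in the enumeration of directed animals and, for
$q=0$, as a dynamics for the hard-core model; see the survey \cite{MM}. For
small $p$ and $q$ it is not covered by the classical criteria for ergodicity
in \cite{Toom}. The case $q=0$ can be settled using Gibbs distributions
\cite[Section 3.3]{HMM}, but that method is not known to extend to $q>0$. Two
approaches have been found that do allow targets.

The original proof \cite{HMM} regards the labels on successive diagonals as
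an evolution of the envelope PCA of \cite{BMM}. It rests on the carefully
chosen weight function
\[
\fr{D}+\fr{DW}+\fr{DWL}-(p+q)\fr{D{*}L},
\]
where $*$ stands for any label. A calculation with words of length up to four
shows that one step lowers the weight by at least $(p+q)\fr{DWL}$. Thus
$\fr{DWL}=0$ in equilibrium, and a further argument, with separate cases for
$p=0$ and $q=0$, gives $\fr{D}=0$. Bhasin, Karmakar, Podder and Roy
\cite{BKPR} extended this method to a game with three moves from each site.

The second approach, due to Casse \cite{Casse}, follows the ends of an
interval that contains no draws. It was developed by Casse, Marcovici and
Poutrel \cite{CMP}, whose theorem is stated for $p,q\leq1/2$ and covers both
two and three moves. They describe a modified position of each end, together
with the nearby labels, by a Markov chain. They then list its transitions and
compute its drift over one and two steps.

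Our proof is closest to that of \cite{HMM}. From that paper we take the
reduction in Subsection~\ref{sec:labels}, the idea of comparing word
frequencies on successive diagonals, and the attention to the words
$\mathrm{DW}$ and $\mathrm{DWL}$. The relations \eqref{eq:D} and
\eqref{eq:DW} below are versions of its one-step formulas for $\fr{D}$ and
$\fr{DW}$. The new step is Lemma~\ref{lem:open}, a single-site modification
of a kind familiar in percolation theory. Tracing $\mathrm{DWL}$ back to the
next diagonal, as in \cite{HMM}, produces longer words. The lemma instead
bounds it by \emph{shorter} words on the \emph{same} diagonal. The estimates
then close immediately, and there is no weight to find and no division into
cases.

\subsection{Organization of the paper}

Section~\ref{sec:main} contains a self-contained proof of
Theorem~\ref{thm:main}. We define the labels and relate them to the PCA in
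Subsection~\ref{sec:labels}, prove the lemma in Subsection~\ref{sec:open},
and conclude in Subsection~\ref{sec:proof}. Theorem~\ref{thm:rate} is proved
in Section~\ref{sec:rate}, and Section~\ref{sec:questions} poses two
questions. We do not revisit the results of \cite{HMM} on higher dimensions.

\section{Draws and ergodicity}\label{sec:main}

\subsection{Game outcomes and the PCA}\label{sec:labels}

A \df{labelling} is a map $\xi:\Z^2\to\{\sW,\sL,\sD\}$. Given the types,
define a new labelling $T\xi$ that equals $\sW$ at every trap and $\sL$ at
every target, while at an open site $x$,
\begin{equation}\label{eq:rule}
T\xi(x)=\begin{cases}
\sW&\text{if $\xi=\sL$ at some child of $x$,}\\
\sL&\text{if $\xi=\sW$ at both children of $x$,}\\
\sD&\text{otherwise.}
\end{cases}
\end{equation}
Let $\eta_0\equiv\sD$ and $\eta_n=T^n\eta_0$. By induction, if $x$ is open
and $\eta_n(x)$ is $\sW$ (respectively $\sL$), then the first (respectively
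second) player can force a win from $x$ in fewer than $n$ moves.

Say that $\xi'$ \df{extends} $\xi$ if the two agree wherever $\xi\neq\sD$. In
that case \eqref{eq:rule} shows that $T\xi'$ extends $T\xi$. Every labelling
extends $\eta_0$, so
\begin{equation}\label{eq:extends}
T^n\xi\text{ extends }\eta_n\quad\text{for every labelling }\xi.
\end{equation}
In particular $\eta_{n+1}$ extends $\eta_n$. So $\eta_n(x)$ is eventually
constant for each $x$, and the limit $\eta$ satisfies $T\eta=\eta$. We call
$\eta(x)$ the \df{label} of $x$.

Let $S_k$ be the diagonal $\{x\in\Z^2:x_1+x_2=k\}$. Two properties of $\eta$,
and of each $\eta_n$, are immediate from the construction.
\begin{itemize}
\item[(i)] Its law is invariant under translations of $\Z^2$ and under
  exchange of the two coordinates.
\item[(ii)] Its value at $x\in S_k$ is a function of the type of $x$ and the
  types on $\bigcup_{j>k}S_j$.
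\end{itemize}

For a word $\alpha$ in the letters $\sW,\sL,\sD$, let $[\alpha]$ be the
probability that the labels of given consecutive sites of a diagonal, read
from left to right, spell $\alpha$. By (i), this does not depend on the
choice of diagonal or of sites, and $\fr{WD}=\fr{DW}$.

\begin{prop}\label{prop:reduction}
If $\fr{D}=0$, then the game is almost surely not a draw, and $A_{p,q}$ is
ergodic.
\end{prop}

\begin{proof}
Almost surely no site has label $\sD$. Then the first player can force a win
if some child of the origin has label $\sL$, and the second player can do so
otherwise.

Now identify $\sW$ with $0$ and $\sL$ with $1$. Identify each diagonal with
$\Z$ via $x\mapsto-x_1$, so that the children of cell $i$ are cells $i-1$ and
$i$ of the next diagonal. In the absence of $\sD$'s, the passage from $\xi$
on $S_{k+1}$ to $T\xi$ on $S_k$ is one step of $A_{p,q}$, driven by the types
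on $S_k$. By (i) and (ii), the law $\pi$ of $\eta$ on $S_0$ is therefore
stationary.

Given $\nu$ and $n$, take $\xi$ independent of the types and with law $\nu$
on $S_n$. Then $T^n\xi$ has law $A_{p,q}^n\nu$ on $S_0$. By
\eqref{eq:extends}, both $T^n\xi$ and $\eta$ extend $\eta_n$, so for every
site $x$,
\begin{equation}\label{eq:coupling}
\Prob\bigl(T^n\xi(x)\neq\eta(x)\bigr)\leq\Prob\bigl(\eta_n(x)=\sD\bigr).
\end{equation}
The right side tends to $\fr{D}=0$. Hence $A_{p,q}^n\nu\to\pi$ for every
$\nu$, which also shows that $\pi$ is the only stationary distribution.
\end{proof}

\subsection{Opening a trap}\label{sec:open}

To motivate the next step, note from \eqref{eq:rule} that a site has label
$\sD$ precisely when it is open and its children read $\mathrm{DD}$,
$\mathrm{DW}$ or $\mathrm{WD}$. As we pass from children to parents, a run of
$\sD$'s thus tends to advance at an end where it meets a $\sW$, and to
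retreat where it meets an $\sL$. We therefore want to bound $\fr{DW}$ in
terms of $\fr{DL}$. When two open sites read $\mathrm{DW}$, their three
children contain the word $\mathrm{DL}$, with one exception: they may read
$\mathrm{DWL}$. But this exception requires a target or a trap, and opening
the trap restores a $\mathrm{DL}$. See Figure~\ref{fig:local}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\begin{scope}
\node (c0) at (0,1.4) {not $\sL$};
\node (c1) at (2,1.4) {not $\sL$};
\node (c2) at (4,1.4) {$\sW$};
\node (c3) at (6,1.4) {$\sW$};
\node (u) at (1,0) {$\sD$};
\node (v) at (3,0) {$\bullet$};
\node (w) at (5,0) {$\sL$};
\draw (c0)--(u) (c1)--(u) (c1)--(v) (c2)--(v) (c2)--(w) (c3)--(w);
\node at (1,-.6) {$u$};
\node at (3,-.6) {$v$};
\node at (5,-.6) {$w$};
\end{scope}
\begin{scope}[xshift=9cm]
\node at (0,2.6) {$\sD$};
\node at (2,2.6) {$\sD$};
\node at (4,2.6) {$\sL$};
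\node at (0,2) {$\sW$};
\node at (2,2) {$\sD$};
\node at (4,2) {$\sL$};
\node (d0) at (0,1.4) {$\sD$};
\node (d1) at (2,1.4) {$\sW$};
\node (d2) at (4,1.4) {$\sL$};
\node (x) at (1,0) {$\sD$};
\node (y) at (3,0) {$\sW$};
\draw (d0)--(x) (d1)--(x) (d1)--(y) (d2)--(y);
\node at (1,-.6) {$x$};
\node at (3,-.6) {$y$};
\end{scope}
\end{tikzpicture}
\caption{Diagonals are drawn horizontally, with children above their parents.
Left: the event $E$ in the proof of Lemma~\ref{lem:open}. Right: the three
ways in which two open sites can read $\mathrm{DW}$.}
\label{fig:local}
\end{figure}

\begin{lem}\label{lem:open}
We have $r\fr{DWL}\leq q\fr{D}+2p\fr{DL}$.
\end{lem}

\begin{proof}
Let $u,v,w$ be consecutive sites of a diagonal, and let
\[
E=\{\eta(u)=\sD,\ \eta(w)=\sL,\ w\text{ is open}\}.
\]
By (ii), $E$ is independent of the type of $v$. On $E$, neither $u$ nor $w$
has a child labelled $\sL$. Nor then does $v$, since it shares one child with
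$u$ and the other with $w$. So on $E$, the label of $v$ is $\sW$ only if $v$
is a trap.

If $u,v,w$ read $\mathrm{DWL}$, it follows that either $w$ is a target (which
is independent of $\eta(u)$), or $E$ occurs and $v$ is a trap. Thus
\[
\fr{DWL}\leq q\fr{D}+p\,\Prob(E).
\]
If instead $E$ occurs and $v$ is open, then $u,v,w$ read $\mathrm{DDL}$ or
$\mathrm{DLL}$. Each of these contains $\mathrm{DL}$, so
$r\,\Prob(E)\leq2\fr{DL}$. The two bounds together give the claim.
\end{proof}

\subsection{Absence of draws}\label{sec:proof}

\begin{prop}\label{prop:nodraws}
We have $\fr{D}\leq\bigl(1-(p+q)^2\bigr)\fr{D}$.
\end{prop}

\begin{proof}
By (ii), the types on a diagonal are independent of the labels on the next,
so $\fr{D}=r(\fr{DD}+\fr{DW}+\fr{WD})$. Since
$\fr{DD}+\fr{DW}=\fr{D}-\fr{DL}$ and $\fr{WD}=\fr{DW}$, this says that
\begin{equation}\label{eq:D}
\fr{D}=r\bigl(\fr{D}+\fr{DW}-\fr{DL}\bigr).
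\end{equation}

Next consider how consecutive sites $x,y$ can read $\mathrm{DW}$. One way is
that $\eta(x)=\sD$ and $y$ is a trap, which has probability $p\fr{D}$.
Otherwise both sites are open, and $y$ has a child labelled $\sL$ while $x$
does not. Their three children then read $\mathrm{DDL}$, $\mathrm{WDL}$ or
$\mathrm{DWL}$. As $\fr{DDL}+\fr{WDL}\leq\fr{DL}$, we obtain
\begin{equation}\label{eq:DW}
\fr{DW}\leq p\fr{D}+r^2\bigl(\fr{DL}+\fr{DWL}\bigr).
\end{equation}
By Lemma~\ref{lem:open}, and because $r^2+2rp\leq(r+p)^2\leq1$,
\begin{equation}\label{eq:close}
r^2\bigl(\fr{DL}+\fr{DWL}\bigr)
\leq q\fr{D}+(r^2+2rp)\fr{DL}\leq q\fr{D}+\fr{DL}.
\end{equation}
Hence $\fr{DW}-\fr{DL}\leq(p+q)\fr{D}$. Now \eqref{eq:D} gives
\[
\fr{D}\leq(1-p-q)(1+p+q)\fr{D}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $p+q>0$ then Proposition~\ref{prop:nodraws} forces $\fr{D}=0$, and
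Proposition~\ref{prop:reduction} applies.
\end{proof}

\section{The rate of convergence}\label{sec:rate}

We now repeat the estimates with $\eta_n$ in place of $\eta$. Let $d_n$,
$a_n$ and $b_n$ be the probabilities of the words $\mathrm{D}$, $\mathrm{DW}$
and $\mathrm{DL}$ in $\eta_n$, and write $\eps=p+q$.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Lemma~\ref{lem:open} holds for each $\eta_n$. This is trivial for $n=0$, and
for $n\geq1$ the same proof applies, with the labels of children taken from
$\eta_{n-1}$. Taking the labels of parents from $\eta_{n+1}$ and those of
children from $\eta_n$, the derivations of \eqref{eq:D}--\eqref{eq:close}
then give
\[
d_{n+1}=r(d_n+a_n-b_n),\qquad a_{n+1}\leq p\,d_{n+1}+q\,d_n+b_n.
\]
Since $r(1+\eps+\eps^2)=1-\eps^3\leq1$, the first relation implies that
$(1+\eps+\eps^2)d_{n+1}\leq d_n+a_n-b_n$. Adding the second, and setting
$s_n=(1+q)d_n+a_n$, we get
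\[
s_{n+1}+\eps^2d_{n+1}\leq s_n.
\]
But $s_{n+1}\leq3d_{n+1}$, so $s_{n+1}\leq\rho s_n$. As $s_0=1+q$, it follows
that $d_n\leq\rho^n$.

One of the players can force a win within $n$ moves unless $\eta_n=\sD$ at a
child of the origin, which proves the first assertion. The second follows by
summing \eqref{eq:coupling} over the $k$ cells.
\end{proof}

\section{Open questions}\label{sec:questions}

\subsection{More moves}
Suppose that the token may move from $x$ to $x+(j,1)$ for any $0\leq j<m$.
For $m\geq4$, the absence of draws is listed as an open problem in
\cite{CMP}. Is there an analogue of Lemma~\ref{lem:open}, perhaps opening
several traps at once, that settles it?

\subsection{The true rate}
Theorem~\ref{thm:rate} shows that when $p$ and $q$ are small, the game is
typically decided within $O((p+q)^{-2})$ moves. What is the correct order,
and how does it depend on the relative sizes of $p$ and $q$?

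\end{document}
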